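\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sleeping Experts with Few Winners:\\ An Approximation Scheme for Ranking Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the sleeping experts problem an adversary makes at most $K$ out of $N$ actions available in each round, and the learner competes with the best fixed ranking of the actions. Efficiently matching the loss of that ranking is as hard as learning DNFs. Emamjomeh-Zadeh, Wei, Luo and Kempe therefore studied approximating it. They obtained ratio $O(\log K)$ when one action per round has zero loss and ratio $O(K^2)$ when two do. For three or more, they left open whether any ratio depending only on $K$ can be achieved efficiently. The known ratio there is $N$.

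We answer this question for every constant number $z$ of zero-loss actions, with a ratio that does not depend on $K$ either. For every fixed $z$ and $\epsilon>0$ we give a polynomial-time learner whose loss is at most $1+\epsilon$ times that of the best ranking, plus a term $N^{\tilde O(\sqrt{z/\epsilon})}$ that is independent of the horizon. The same ratio is attainable under bandit feedback, with an additive term $N^{O(z/\epsilon)}\sqrt T$. Under the sparse LPN assumption the exponent of $N$ has to grow as $\epsilon\to0$, already for $z=1$. For unrestricted binary losses we obtain ratio $1+\epsilon$ with exponent $O(\sqrt K\log(K/\epsilon))$. A fixed polynomial for unrestricted losses remains open.

Our algorithms rest on a reduction from large sets of actions to small ones. We score each action by the smallest probability with which it is predicted to come first in a small set. These scores can be rounded to a distribution at almost no cost.
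\end{abstract}

\section{Introduction}

Online learners often have to choose from a menu that changes over time. Products go out of stock, news stories expire, and only a few horses run in any given race. A fixed action is not a meaningful benchmark in these settings, since it may rarely be available. Kleinberg, Niculescu-Mizil and Sharma~\cite{KNS} proposed to compete with the best fixed \emph{ranking} instead. A ranking orders all $N$ actions once, and in each round it plays the first available one. We write $L^*$ for the total loss of the best ranking over $T$ rounds, and $K$ for an upper bound on the number of actions available in a round.

Without computational constraints this benchmark is easy to meet: exponential weights over the $N!$ rankings has regret $O(\sqrt{TN\log N})$~\cite{KNS}. One can also run a separate learner for every possible menu, but there are about $N^K$ menus and the regret grows accordingly. Kanade and Steinke~\cite{KS} showed that a polynomial-time algorithm with polynomial regret would PAC-learn DNFs.

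Emamjomeh-Zadeh, Wei, Luo and Kempe~\cite{EWLK} relaxed the benchmark. They asked for an efficient learner with total loss at most $\alpha L^*+\beta$, where $\beta$ is polynomial in $N$ and sublinear in $T$. We call $\alpha$ the \emph{ratio} and $\beta$ the \emph{additive term}. For general binary losses they achieved ratio $N$. They then considered sparse rewards. Call an available action with zero loss a \emph{winner}. With one winner per round, as in a race or a multiclass prediction, they achieved ratio $O(\log K)$ by a tournament among pairwise learners. With two winners, a more involved construction gave ratio $O(K^2)$. They also showed that ratio $1$ remains as hard as learning DNFs with a single winner.

Two questions were left open in~\cite{EWLK}. With more than two winners, can one efficiently obtain any ratio that is a function of $K$ alone? And how small can the ratio be, given that no lower bound beyond the hardness of ratio $1$ was known? We resolve both for every constant number of winners.

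Our first result delimits what one can hope for. No single polynomial in the additive term can serve for all ratios above $1$.

\begin{theorem}\label{thm:hard}
Assume that sparse LPN is hard (Assumption~\ref{as:lpn}). For all constants $c>0$ and $\theta\in(0,1]$ there are constants $K$ and $\epsilon>0$ with the following property. No learner running in time $\poly(N,T)$ has ratio $1+\epsilon$ and additive term $O(N^cT^{1-\theta})$, even with full information, an oblivious adversary, and exactly one winner in every round.
\end{theorem}

The theorem leaves room for an approximation scheme in which the exponent of $N$ depends on $\epsilon$. Our main result is that such a scheme exists.

\subsection{An Approximation Scheme}

\subsubsection{Full Information}

\begin{theorem}\label{thm:main}
Suppose that losses are binary and every round has at most $z$ winners. Let $\epsilon\in(0,1]$ and $m=\min\{K,\lceil 4z/\epsilon\rceil\}$. There is a full-information learner that, against any adaptive adversary, plays distributions $p_1,\dots,p_T$ satisfying
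\begin{equation}
\sum_{t=1}^T\ip{p_t}{\ell_t}\;\le\;(1+\epsilon)L^*+N^{O(\sqrt m\log(m/\epsilon))}.
\end{equation}
It uses $m^{O(\sqrt m\log(m/\epsilon))}\poly(K,1/\epsilon)$ operations per round. With other parameters, the same learner has ratio $z+1+\epsilon$ and additive term $O_{z,\epsilon}(N^{z+1})$.
\end{theorem}

For constant $z$ and $\epsilon$, the running time and the additive term are polynomial, with exponents that do not depend on $K$. The last sentence of the theorem improves the ratios of~\cite{EWLK} for one and two winners without a larger additive term. Taking $z=K$ removes the restriction on the number of winners, and replaces the exponent $\Theta(K)$ of the per-menu learner by $O(\sqrt K\log(K/\epsilon))$. Table~\ref{tab} summarizes the comparison.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Winners & Feedback & Previous $(\alpha;\ \beta)$, from~\cite{EWLK} & This paper $(\alpha;\ \beta)$\\
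\hline
$1$ & full & $O(\log K)$;\ \ $O(N^2)$ & $2+\epsilon$;\ \ $O_\epsilon(N^2)$\\
$2$ & full & $O(K^2)$;\ \ $O(N^4)$ & $3+\epsilon$;\ \ $O_\epsilon(N^3)$\\
$z\ge3$ & full & $N$;\ \ $O(N^2)$ & $z+1+\epsilon$;\ \ $O_{z,\epsilon}(N^{z+1})$\\
any $z$ & full & as above & $1+\epsilon$;\ \ $N^{\tilde O(\sqrt{z/\epsilon})}$\\
$1$ & bandit & $O(\log K)$;\ \ $O(N\sqrt{KT}+N^2K)$ & $2+\epsilon$;\ \ $O_\epsilon(NK\sqrt T)$\\
$z\ge2$ & bandit & $N$;\ \ $O(N^2)$ & $1+\epsilon$;\ \ $N^{O(z/\epsilon)}\sqrt T$\\
unrestricted & full & $1$;\ \ $O(\sqrt{N^KKT})$ & $1+\epsilon$;\ \ $N^{O(\sqrt K\log(K/\epsilon))}$\\
\hline
\end{tabular}
\caption{Ratios and additive terms for sleeping experts.}\label{tab}
\end{table}

The proof of Theorem~\ref{thm:main} has three steps.
\begin{enumerate}
\item We reduce to sets of size at most $m$ (Section~\ref{sec:reduction}). Suppose that for each such set $H$ we have predicted probabilities $q_H(j)$ that $j$ comes first in $H$. Give each available action $j$ the score $u_j=\min_{H\ni j}q_H(j)$. For predictions that come from a ranking, the first available action has score $1$, because it comes first in every subset that contains it. So one minus the total score of the winners is a convex surrogate for the loss of a ranking.

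\item We round the scores (Lemma~\ref{lem:round}). They can sum to much more than $1$, but any $m$ of them sum to at most $1$. This alone gives a distribution whose loss is at most $m/(m-z)$ times the surrogate. The predictions for different sets need not be consistent with each other, so we never have to optimize over rankings.

\item We learn the predictions (Section~\ref{sec:full}). Within a set of size $m$, coming first is approximated by a polynomial of degree $\tilde O(\sqrt m)$, and we learn its coefficients by gradient steps. We update only in rounds where the learner's loss is bounded away from zero. This lets us charge the approximation error to the ratio, and it makes the additive term independent of $T$.
\end{enumerate}

\subsubsection{Bandit Feedback}

The surrogate is linear in the losses, so it can be estimated from the loss of the played action alone. This also lets us handle real-valued losses. The role of the number of winners is then taken by the \emph{reward mass} of a round, which is the sum of $1-\ell_t(j)$ over the available actions.

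\begin{theorem}\label{thm:bandit}
Suppose that losses lie in $[0,1]$ and every round has reward mass at most $z$. Let $m>z\ge1$ be integers, let $\gamma\in(0,1]$, and put $\alpha=\frac{m}{m-z}+\gamma$. There is a bandit learner using $K^{O(m)}$ operations per round such that, for every ranking $\sigma$,
\begin{equation}
\E\Big[\sum_{t=1}^T\ell_t(a_t)\Big]\;\le\;\alpha\,\E[L_\sigma]+3\alpha K\sqrt{\frac{N^mT\ln m}{\gamma}},
\end{equation}
where $L_\sigma$ is the total loss of $\sigma$. In particular, $m=\lceil z+2z/\epsilon\rceil$ and $\gamma=\epsilon/2$ give ratio $1+\epsilon$ with additive term $N^{O(z/\epsilon)}\sqrt T$.
\end{theorem}

\paragraph{What remains open.} When the number of winners is unbounded, our bounds are not polynomial. Whether a ratio depending only on $K$ can then be achieved with a fixed polynomial is the remaining part of the question of~\cite{EWLK}, and we do not settle it.

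\section{Preliminaries}

The set of actions is $[N]$, and we assume $2\le K\le N$. For a vector $u$ and a set $H$ we write $u(H)=\sum_{j\in H}u_j$, and we write $x_+=\max\{x,0\}$.

\begin{defn}[Sleeping experts problem]
In round $t$ the adversary picks a nonempty set $A_t\subseteq[N]$ with $|A_t|\le K$ and a loss vector $\ell_t\in[0,1]^{A_t}$. Both may depend on the previous rounds. The learner sees $A_t$, draws an action $a_t\in A_t$ and suffers $\ell_t(a_t)$. It then observes all of $\ell_t$ under \emph{full information}, and only $\ell_t(a_t)$ under \emph{bandit feedback}.
\end{defn}

We write $r_t(j)=1-\ell_t(j)$ for the rewards, so the reward mass is $\|r_t\|_1$. For binary losses this equals the size of the set of winners $Z_t=\{j\in A_t:\ell_t(j)=0\}$.

A ranking $\sigma$ is a total order on $[N]$, and $\sigma(A)$ denotes the first element of $A$. Its loss is $L_\sigma=\sum_t\ell_t(\sigma(A_t))$, and $L^*=\min_\sigma L_\sigma$.

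\begin{defn}[Ratio and additive term]
A learner has ratio $\alpha$ and additive term $\beta$ if $\E[\sum_t\ell_t(a_t)]\le\alpha\,\E[L_\sigma]+\beta$ for every ranking $\sigma$.
\end{defn}

Against an oblivious adversary this is the bound $\alpha L^*+\beta$. Theorem~\ref{thm:main} is stronger, since it holds on every realized sequence. As in~\cite{KS,EWLK}, the learner does not have to play according to a ranking. Running times count arithmetic operations and dictionary accesses. A parameter is stored only once it has been changed from its initial value.

\section{Hardness for a Fixed Polynomial}\label{sec:hard}

A sample of \emph{noisy $k$-XOR} on $n$ variables consists of a uniformly random $k$-tuple $(i_1,\dots,i_k)$ of distinct indices and a label $y\in\{\pm1\}$. In the \emph{null} case the label is uniform and independent of the tuple. In the \emph{planted} case a secret $x\in\{\pm1\}^n$ is drawn uniformly once, and $y=\xi\,x_{i_1}\cdots x_{i_k}$. The noise $\xi\in\{\pm1\}$ is independent and equals $-1$ with probability $\nu$.

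\begin{assumption}[Sparse LPN]\label{as:lpn}
There is $\nu\in(0,1/2)$ such that for every integer $s\ge1$ there is $k\ge3$ for which the following holds. No randomized polynomial-time algorithm, given $n^s$ samples of noisy $k$-XOR, distinguishes the planted case from the null case with advantage $1/2$ for all large $n$.
\end{assumption}

This is a standard assumption, going back to~\cite{Feige,Alek}. Known polynomial-time algorithms need about $n^{k/2}$ samples; see~\cite{BBTV} for an overview.

\begin{proof}[Proof sketch of Theorem~\ref{thm:hard}]
We create an action for every literal and one default action. A sample makes $k$ literals and the default available. We draw the winner from a distribution that depends on the label and is uniform when the label is random. In the null case no learner can then beat uniform guessing. In the planted case, consider the ranking that lists the false literals, then the default, then the true literals. It picks the default exactly when all $k$ literals are true. This event is correlated with the label, which gives the ranking a constant advantage of order $2^{-k}/k$. A learner with a small enough ratio inherits part of this advantage after about $n^{c/\theta}$ rounds, and this number does not depend on $k$. The full proof is in Appendix~\ref{app:hard}.
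\end{proof}

\section{From Large Sets to Small Sets}\label{sec:reduction}

Fix an integer $m\ge2$ and a set $A$ of available actions. Call a subset of $A$ \emph{small} if it is nonempty and has at most $m$ elements.

\begin{defn}[Local predictor]
A local predictor assigns to each small set $H$ a vector $q_H\in[0,1]^H$ with $\sum_{j\in H}q_H(j)\le1$.
\end{defn}

For each $j\in A$ we will choose a small set $H_j\ni j$, called the \emph{witness} of $j$, and use $u_j=q_{H_j}(j)$ as the \emph{score} of $j$. The only property of rankings that this section needs is that $\sigma(A)$ also comes first in its own witness. Hence, for any witnesses, any ranking $\sigma$ and any rewards $r=1-\ell\in[0,1]^A$,
\begin{equation}\label{eq:comparator}
\sum_{j\in A}r(j)\,\one[\sigma(H_j)=j]\;\ge\;1-\ell(\sigma(A)).
\end{equation}

\paragraph{Roadmap.} We first show that scores with small sums on small sets can be rounded to a distribution whose loss is close to $1-\ip{r}{u}$. We then show how to find witnesses that give such scores. By~\eqref{eq:comparator}, it will remain to learn a local predictor that competes with the indicators $\one[\sigma(H)=j]$, which is the subject of Sections~\ref{sec:full} and~\ref{sec:bandit}.

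\subsection{Rounding the Scores}

Call $u\in[0,1]^A$ \emph{feasible} if $u(H)\le1$ for every small set $H$.

\begin{lemma}[Rounding]\label{lem:round}
Given a feasible $u$, one can compute in time $\poly(|A|)$ a distribution $p$ on $A$, supported on at most $m$ actions, with the following property. For every $\ell\in[0,1]^A$ and $r=1-\ell$:
\begin{enumerate}
\item if $|A|\le m$, then $1-\ip{r}{u}\ge\ip{p}{\ell}$;
\item if $\|r\|_1\le m$, then $1-\ip{r}{u}\ge\big(1-\|r\|_1/m\big)\ip{p}{\ell}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|A|\le m$ then $u(A)\le1$, and we let $p$ be any distribution with $p\ge u$. Then $1-\ip{r}{u}\ge1-\ip{r}{p}=\ip{p}{\ell}$, which gives both claims.

Now suppose $|A|>m$. Let $H$ consist of $m$ actions with the largest scores, and let $\lambda$ be the smallest score in $H$. The vector $v$ with $v_j=(u_j-\lambda)_+$ is supported on $H$, and
\[
0\le\|v\|_1=u(H)-m\lambda\le1-m\lambda .
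\]
So $\lambda\le1/m$, and there is a distribution $p$ on $H$ with $v\le(1-m\lambda)p$. This $p$ does not depend on $\ell$.

Let $z=\|r\|_1\le m$. Since $u_j\le\lambda+v_j$ for all $j$, we have $\ip{r}{u}\le\lambda z+(1-m\lambda)(1-\ip{p}{\ell})$. Using $\ip{p}{\ell}\le1$ and then $\lambda\le1/m$,
\[
1-\ip{r}{u}\;\ge\;\lambda(m-z)+(1-m\lambda)\ip{p}{\ell}\;\ge\;(1-\lambda z)\ip{p}{\ell}\;\ge\;(1-z/m)\ip{p}{\ell}.\qedhere
\]
\end{proof}

\subsection{Finding Witnesses}

If each $H_j$ minimizes $q_H(j)$ over the small sets containing $j$, then the scores are feasible, because $u(H)\le\sum_{j\in H}q_H(j)\le1$. This choice inspects up to $K^m$ sets. Far fewer suffice if we allow some slack.

\begin{lemma}[Witness search]\label{lem:search}
For any local predictor and any $\delta>0$, one can find witnesses whose scores satisfy $u(H)\le1+\delta$ for every small $H$, by evaluating the predictor on at most $|A|(1+1/\delta)$ sets.
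\end{lemma}
\begin{proof}
Start with $H_j=\{j\}$ for all $j$, and repeat the following step. Let $H$ consist of $\min\{m,|A|\}$ actions with the largest scores. If $u(H)\le1+\delta$, stop; the claim holds because $H$ maximizes $u(\cdot)$ over small sets. Otherwise evaluate $q_H$, and make $H$ the witness of every $j\in H$ with $q_H(j)<u_j$.

After such a step $u(H)\le1$, and no score has increased. So $u(A)$ has dropped by more than $\delta$. Since $u(A)$ starts at no more than $|A|$ and stays nonnegative, there are at most $|A|/\delta$ such steps.
\end{proof}

\section{Efficient Learning with Full Information}\label{sec:full}

Losses are binary throughout this section. The learner has two parameters, an integer $m\ge2$ and a real $\gamma\in(0,1/5)$. From these we set
\begin{equation}\label{eq:params}
\rho=\frac{\gamma}{m},\qquad
\delta=\frac{\gamma^2}{m^2},\qquad
d=\min\Big\{m-1,\ \Big\lceil\frac{\sqrt m}{2}\ln\frac2\delta\Big\rceil\Big\},\qquad
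\eta=\frac{\gamma^2}{2m^{d+3}} .
\end{equation}

\paragraph{Features.} We use one coordinate for each pair $(j,S)$ with $j\in[N]$, $S\subseteq[N]\setminus\{j\}$ and $|S|\le d$. For $j\in H$ and $|H|\le m$, let $\phi(j,H)$ be the indicator vector of the pairs $(j,S)$ with $S\subseteq H\setminus\{j\}$. A set of at most $m-1$ elements has at most $m^d$ subsets of size at most $d$, so $\|\phi(j,H)\|_2^2\le m^d$. On small sets, every ranking is close to a linear function of these features.

\begin{lemma}[Representing a ranking]\label{lem:poly}
For every ranking $\sigma$ there is a vector $w^\sigma$ with $\|w^\sigma\|_2^2\le4^dN^{d+1}$ such that, whenever $j\in H$ and $|H|\le m$,
\[
\big|\ip{w^\sigma}{\phi(j,H)}-\one[\sigma(H)=j]\big|\le\delta .
\]
\end{lemma}

The proof is the usual Chebyshev construction and is given in Appendix~\ref{app:full}.

\paragraph{The local predictor.} Given a weight vector $w$ and a small set $H$, let $f_j=\ip{w}{\phi(j,H)}$ for $j\in H$, and define
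\begin{equation}\label{eq:predictor}
\tau=\max\Big\{0,\ \max_{\emptyset\ne J\subseteq H}\frac{f(J)-1}{|J|}\Big\},\qquad q^w_H(j)=(f_j-\tau)_+ .
\end{equation}
The inner maximum is attained by a set of largest $f_j$'s, so it is found by sorting. The map $w\mapsto q^w_H(j)$ is not linear, but the next lemma provides a linear substitute at each $w$.

\begin{lemma}[Linearization]\label{lem:linear}
For every $w$, the vectors $q^w_H$ form a local predictor. Moreover, given $w$, a small set $H$ and $j\in H$, one can compute an affine function $\psi$ with $\|\nabla\psi\|_2\le2m^{d/2}$ such that
\[
\psi(w)\le q^w_H(j)\qquad\text{and}\qquad\psi(w^\sigma)\ge\one[\sigma(H)=j]-2\delta\quad\text{for every ranking }\sigma .
\]
\end{lemma}
\begin{proof}
Let $I=\{i\in H:f_i>\tau\}$. The entries of $q^w_H$ are nonnegative and sum to $f(I)-\tau|I|$, which is at most $1$ by the definition of $\tau$.

If $\tau=0$, take $\psi(x)=\ip{x}{\phi(j,H)}$. The claims then follow from Lemma~\ref{lem:poly}. If $\tau>0$, let $J$ attain the maximum in~\eqref{eq:predictor} and take
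\[
\psi(x)=\ip{x}{\phi(j,H)}-\frac1{|J|}\Big(\sum_{i\in J}\ip{x}{\phi(i,H)}-1\Big).
\]
Then $\psi(w)=f_j-\tau\le q^w_H(j)$, and the bound on the gradient follows from the triangle inequality. At most one element of $J$ comes first in $H$, so Lemma~\ref{lem:poly} gives $\sum_{i\in J}\ip{w^\sigma}{\phi(i,H)}\le1+\delta|J|$. Hence $\psi(w^\sigma)\ge\ip{w^\sigma}{\phi(j,H)}-\delta\ge\one[\sigma(H)=j]-2\delta$.
\end{proof}

\begin{algorithm}[Full information]\label{alg:full}
Start with $w_1=0$. In round $t$:
\begin{enumerate}
\item Apply Lemma~\ref{lem:search} to $A_t$ and the predictor $q^{w_t}$, obtaining witnesses $H_j$ and scores $u$.
\item Apply Lemma~\ref{lem:round} to the feasible vector $u/(1+\delta)$, obtaining a distribution $p'_t$.
\item Remove from $p'_t$ the actions of probability less than $\rho$, and renormalize to get $p_t$. Play $a_t\sim p_t$ and observe $Z_t$.
\item If $p_t(Z_t)=1$, set $w_{t+1}=w_t$. Otherwise set $w_{t+1}=w_t+\eta\sum_{j\in Z_t}\nabla\psi_j$, where $\psi_j$ is given by Lemma~\ref{lem:linear} for $w_t$, $H_j$ and $j$.
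\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:general}
Let $\kappa\in[0,1)$, and suppose that in every round $|A_t|\le m$ or $|Z_t|\le\kappa m$. Then Algorithm~\ref{alg:full} guarantees
\begin{equation}\label{eq:general}
(1-\kappa-5\gamma)\sum_{t=1}^T\ip{p_t}{\ell_t}\;\le\;L^*+\frac{m^3(4m)^dN^{d+1}}{\gamma^2}.
\end{equation}
\end{theorem}
\begin{proof}
Fix a ranking $\sigma$. Let $e_t=\ip{p_t}{\ell_t}$, and let $U=\{t:e_t>0\}$ be the set of rounds in which the algorithm updates. The hypothesis gives $|Z_t|\le m$ in every round.

\emph{Effect of Step 3.} The distribution $p'_t$ has support of size at most $m$, so Step 3 removes mass at most $m\rho=\gamma$. Therefore $\ip{p'_t}{\ell_t}\ge(1-\gamma)e_t$. Every nonzero entry of $p_t$ is at least $\rho$ and the losses are binary, so
\begin{equation}\label{eq:gap}
e_t\ge\rho\qquad\text{for all }t\in U .
\end{equation}

\emph{One update.} Fix $t\in U$ and let $\bar u=u/(1+\delta)$. Feasibility gives $\bar u(Z_t)\le1$, so $u(Z_t)\le\bar u(Z_t)+\delta$. By Lemma~\ref{lem:round},
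\[
1-u(Z_t)\;\ge\;(1-\kappa)\ip{p'_t}{\ell_t}-\delta\;\ge\;(1-\kappa-\gamma)e_t-\delta .
\]
Let $g_t=\sum_{j\in Z_t}\nabla\psi_j$. The functions $\psi_j$ are affine, so Lemma~\ref{lem:linear} and~\eqref{eq:comparator} give
\begin{align*}
\ip{g_t}{w^\sigma-w_t}&=\sum_{j\in Z_t}\big(\psi_j(w^\sigma)-\psi_j(w_t)\big)
\;\ge\;1-\ell_t(\sigma(A_t))-2m\delta-u(Z_t)\\
&\ge(1-\kappa-\gamma)e_t-\ell_t(\sigma(A_t))-3m\delta .
\end{align*}
By~\eqref{eq:params} and~\eqref{eq:gap} we have $3m\delta=3\gamma\rho\le3\gamma e_t$. Also $\|g_t\|_2^2\le4m^{d+2}$, so $\frac\eta2\|g_t\|_2^2\le\gamma\rho\le\gamma e_t$. Consequently
\[
\frac{\|w_t-w^\sigma\|_2^2-\|w_{t+1}-w^\sigma\|_2^2}{2\eta}
=\ip{g_t}{w^\sigma-w_t}-\frac\eta2\|g_t\|_2^2
\;\ge\;(1-\kappa-5\gamma)e_t-\ell_t(\sigma(A_t)).
\]

\emph{Summing.} In rounds outside $U$ the weights do not change and $e_t=0$. Summing the last inequality over $U$ therefore yields
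\[
(1-\kappa-5\gamma)\sum_{t=1}^Te_t\;\le\;L_\sigma+\frac{\|w^\sigma\|_2^2}{2\eta}\;\le\;L_\sigma+\frac{4^dN^{d+1}m^{d+3}}{\gamma^2}.
\]
This holds for every $\sigma$ on every realized sequence, which proves~\eqref{eq:general}.
\end{proof}

Theorem~\ref{thm:main} follows by choosing $m$, $\kappa$ and $\gamma$; see Appendix~\ref{app:full}.

\paragraph{Application: learning from choices.} Suppose that we see independent examples $(A,y)$, where $y\in A$ is the item that a customer picked from the menu $A$. We make no assumption on their distribution. Let $\mathrm{OPT}=\min_\sigma\Pr[\sigma(A)\ne y]$.

\begin{corollary}
For every fixed $\epsilon\in(0,1]$, from $n$ examples one can compute in polynomial time a randomized predictor of $y$ with expected error at most $(1+\epsilon)\mathrm{OPT}+N^{O(\epsilon^{-1/2}\log(2/\epsilon))}/n$.
\end{corollary}
\begin{proof}
Run the learner of Theorem~\ref{thm:main} on the examples, with $y$ as the only winner. Output the rule given by Steps 1--3 for the weights $w_t$, with $t\in[n]$ chosen uniformly. Since $w_t$ is independent of the $t$-th example, the expected error of this rule is $\frac1n\E\sum_t\ip{p_t}{\ell_t}$. Finally, $\E[L^*]\le n\,\mathrm{OPT}$.
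\end{proof}

\section{Efficient Learning with Bandit Feedback}\label{sec:bandit}

We now prove Theorem~\ref{thm:bandit}. Here we keep a separate exponential-weights learner for each set of size at most $m$. The main issue is the cost of exploration. Exploring uniformly at a fixed rate would give an additive term of order $T^{2/3}$. We instead explore each action in proportion to its score. This keeps the variance bounded, and its cost can be charged to the surrogate.

\begin{algorithm}[Bandit feedback]\label{alg:bandit}
Fix $\eta\in(0,1]$. For each nonempty $H\subseteq[N]$ with $|H|\le m$, let $q_H$ start as the uniform distribution on $H$. In round $t$:
\begin{enumerate}
\item For each $j\in A_t$, let $H_j$ minimize $q_H(j)$ over the small sets $H\subseteq A_t$ containing $j$, and let $u_j=q_{H_j}(j)$. Apply Lemma~\ref{lem:round} to $u$, obtaining $p$.
\item Play $a_t\sim\pi$, where $\pi=\big(1-\frac{\gamma}{K}u(A_t)\big)p+\frac\gamma Ku$.
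\item For $j\in A_t$ let $c_j=\one[a_t=j]\,\ell_t(j)/\pi_j-1$.
\item For each $H$ and $j\in H$, let $c^H(j)=c_j$ if $j\in A_t$ and $H_j=H$, and let $c^H(j)=0$ otherwise. Multiply $q_H(j)$ by $e^{-\eta c^H(j)}$ and renormalize $q_H$.
\end{enumerate}
\end{algorithm}

The scores are feasible, as noted before Lemma~\ref{lem:search}. They are also positive and satisfy $u(A_t)\le K$, so $\pi$ is a distribution with full support on $A_t$. Step 4 changes at most $K$ of the distributions $q_H$. The running time is dominated by Step 1, which takes $K^{O(m)}$ operations.

Let $S_t=1-\ip{r_t}{u}$ be the surrogate loss in round $t$.

\begin{lemma}[Exploration is paid for]\label{lem:explore}
In every round, $\ip{\pi}{\ell_t}\le\big(\frac m{m-z}+\gamma\big)S_t$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:round} gives $\ip{p}{\ell_t}\le\frac m{m-z}S_t$. Fix $j\in A_t$, and let $r'$ be $r_t$ with coordinate $j$ raised to $1$. Then $\|r'\|_1\le z+1\le m$, so Lemma~\ref{lem:round} gives $1-\ip{r'}{u}\ge0$. This says that $u_j\ell_t(j)\le S_t$. Summing over $j$ gives $\ip{u}{\ell_t}\le KS_t$, and we conclude from $\ip{\pi}{\ell_t}\le\ip{p}{\ell_t}+\frac\gamma K\ip{u}{\ell_t}$.
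\end{proof}

\begin{lemma}[Surrogate regret]\label{lem:surrogate}
For every ranking $\sigma$,
\[
\E\Big[\sum_{t=1}^TS_t\Big]\le\E[L_\sigma]+\frac{N^m\ln m}{\eta}+\frac{2\eta K^2T}{\gamma}.
\]
\end{lemma}

The proof is given in Appendix~\ref{app:bandit}.

\begin{proof}[Proof of Theorem~\ref{thm:bandit}]
Let $\eta=\sqrt{\gamma N^m\ln m/(2K^2T)}$. If $\eta>1$, then the additive term in the theorem exceeds $T$, and any learner satisfies the bound. Otherwise, the last two terms in Lemma~\ref{lem:surrogate} sum to $2\sqrt2\,K\sqrt{N^mT\ln m/\gamma}$. The theorem then follows from Lemma~\ref{lem:explore}.
\end{proof}

\section{Further Related Work}

The work closest to ours is~\cite{EWLK}. We take from it the approximate benchmark, the sparse-reward setting, and the idea of combining learners for constant-size subproblems. Their algorithms combine the choices of these learners by a discrete selection rule, and a mistake of the best ranking may be charged to many subproblems at once. This is the source of the dependence on $K$ in their ratios. In our reduction, inequality~\eqref{eq:comparator} charges such a mistake only once, and the loss in the ratio comes from the rounding lemma.

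Efficient algorithms with ratio $1$ are known under other restrictions. These include stochastic losses~\cite{KNS}, stochastic availability~\cite{KMB,NV,SGV}, menus of size two~\cite{HKS}, and actions that never return once they become unavailable~\cite{SAM}. A different benchmark, which compares the learner with each action on the rounds where that action is available, was introduced in~\cite{FSSW}.

Approximating a disjunction by a Chebyshev polynomial goes back to Nisan and Szegedy~\cite{NS}. It has been used to learn decision lists~\cite{KlS} and to learn disjunctions agnostically~\cite{KKMS,DKR}. Chierichetti et al.~\cite{CGKPT} showed that choice probabilities on menus of size $\Theta(\sqrt N)$ are necessary and sufficient to approximate a random utility model on all menus. Lemma~\ref{lem:poly} is in the same spirit, and we claim no novelty for it. Our reduction gets by with menus of constant size because it only needs upper bounds on the probability of coming first.

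The update in Algorithm~\ref{alg:full} is online gradient descent~\cite{Zink}, applied only on mistakes as in the Perceptron. Lemma~\ref{lem:linear} plays the role of the reduction from constrained to unconstrained learning of Cutkosky and Orabona~\cite{CO}. Algorithm~\ref{alg:bandit} uses the importance-weighted estimates of Auer et al.~\cite{ACFS}. Paying for exploration out of the slack in a surrogate loss also appears in van der Hoeven's work on bandit multiclass classification~\cite{vdH}.

Theorem~\ref{thm:hard} follows the approach of Daniely and Shalev-Shwartz~\cite{DSS,Daniely}, who derive hardness of improper learning from random constraint satisfaction. The encoding of a disjunction by a ranking is from~\cite{KS}, and randomizing the losses so that there is exactly one winner is from~\cite{EWLK}.

\begin{thebibliography}{99}\small
\bibitem{Alek} M. Alekhnovich. More on average case vs approximation complexity. FOCS 2003.
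\bibitem{ACFS} P. Auer, N. Cesa-Bianchi, Y. Freund, R. Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM J. Comput.}, 2002.
\bibitem{BBTV} K. Bangachev, G. Bresler, S. Tiegel, V. Vaikuntanathan. Near-optimal time-sparsity trade-offs for solving noisy linear equations. arXiv:2411.12512.
\bibitem{CGKPT} F. Chierichetti, M. Giacchini, R. Kumar, A. Panconesi, A. Tomkins. Tight bounds for learning RUMs from small slates. NeurIPS 2024.
\bibitem{CO} A. Cutkosky, F. Orabona. Black-box reductions for parameter-free online learning in Banach spaces. COLT 2018.
\bibitem{Daniely} A. Daniely. Complexity theoretic limitations on learning halfspaces. STOC 2016.
\bibitem{DSS} A. Daniely, S. Shalev-Shwartz. Complexity theoretic limitations on learning DNF's. COLT 2016.
\bibitem{DKR} I. Diakonikolas, D. Kane, L. Ren. Faster algorithms for agnostically learning disjunctions and their implications. arXiv:2504.15244.
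\bibitem{EWLK} E. Emamjomeh-Zadeh, C.-Y. Wei, H. Luo, D. Kempe. Adversarial online learning with changing action sets: efficient algorithms with approximate regret bounds. ALT 2021. arXiv:2003.03490.
\bibitem{Feige} U. Feige. Relations between average case complexity and approximation complexity. STOC 2002.
\bibitem{FSSW} Y. Freund, R. Schapire, Y. Singer, M. Warmuth. Using and combining predictors that specialize. STOC 1997.
\bibitem{HKS} E. Hazan, S. Kale, S. Shalev-Shwartz. Near-optimal algorithms for online matrix prediction. COLT 2012.
\bibitem{vdH} D. van der Hoeven. Exploiting the surrogate gap in online multiclass classification. NeurIPS 2020.
\bibitem{KKMS} A. Kalai, A. Klivans, Y. Mansour, R. Servedio. Agnostically learning halfspaces. \emph{SIAM J. Comput.}, 2008.
\bibitem{KMB} V. Kanade, H. B. McMahan, B. Bryan. Sleeping experts and bandits with stochastic action availability and adversarial rewards. AISTATS 2009.
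\bibitem{KS} V. Kanade, T. Steinke. Learning hurdles for sleeping experts. \emph{ACM Trans. Comput. Theory}, 2014.
\bibitem{KNS} R. Kleinberg, A. Niculescu-Mizil, Y. Sharma. Regret bounds for sleeping experts and bandits. \emph{Machine Learning}, 2010.
\bibitem{KlS} A. Klivans, R. Servedio. Toward attribute efficient learning of decision lists and parities. \emph{JMLR}, 2006.
\bibitem{NV} G. Neu, M. Valko. Online combinatorial optimization with stochastic decision sets and adversarial losses. NIPS 2014.
\bibitem{NS} N. Nisan, M. Szegedy. On the degree of Boolean functions as real polynomials. \emph{Computational Complexity}, 1994.
\bibitem{SGV} A. Saha, P. Gaillard, M. Valko. Improved sleeping bandits with stochastic action sets and adversarial rewards. ICML 2020.
\bibitem{SAM} H. Shayestehmanesh, S. Azami, N. Mehta. Dying experts: efficient algorithms with optimal regret bounds. NeurIPS 2019.
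\bibitem{Zink} M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.
\end{thebibliography}

\appendix

\section{Omitted Proofs from Section~\ref{sec:hard}}\label{app:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $s=\lfloor c/\theta\rfloor+2$, and take $\nu$ and $k$ from Assumption~\ref{as:lpn}. Set
\[
\Delta=\frac{(1-2\nu)2^{-k}}{k},\qquad\epsilon=\frac\Delta2,\qquad K=k+1 .
\]
Suppose that a learner as in the statement exists. We use it to distinguish planted from null samples. The actions are the $2n$ literals $(i,b)\in[n]\times\{\pm1\}$ and a default action $\bot$, so $N=2n+1$. Let $T=n^{s-1}$. Since $\theta(s-1)>c$, the additive term is at most $\Delta T/4$ for all large $n$.

\paragraph{From a sample to a round.} Given a sample $(i_1,\dots,i_k,y)$, draw independent uniform signs $b_1,\dots,b_k$, and let $y'=y\,b_1\cdots b_k$. The available set is $A=\{\bot,(i_1,b_1),\dots,(i_k,b_k)\}$. The unique winner is $\bot$ with probability $\frac{1+y'}{k+1}$, and it is each of the $k$ literals with probability $\frac{1-y'/k}{k+1}$. These probabilities are nonnegative and sum to $1$. All other available actions have loss $1$.

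\paragraph{Null case.} Here $y'$ is uniform and independent of $A$ and of the earlier rounds. Given these, the winner is uniform on $A$. So the expected average loss of any learner is exactly $\frac k{k+1}$.

\paragraph{Planted case.} Fix the secret $x$, and call the literal $(i,b)$ true if $bx_i=1$. Let $\sigma$ rank the false literals first, then $\bot$, and then the true literals. Let $F$ be the event that all $k$ available literals are true. Then $\sigma(A)=\bot$ exactly when $F$ occurs.

We have $\Pr[F]=2^{-k}$ and $\E[y']=0$, and $y'=\xi$ on $F$. Thus $\E[y'\one_F]=(1-2\nu)2^{-k}=-\E[y'\one_{\neg F}]$. The probability that $\sigma$ picks the winner is therefore
\[
\frac1{k+1}\Big(1+\E[y'\one_F]-\frac1k\E[y'\one_{\neg F}]\Big)=\frac1{k+1}+\Delta .
\]
The sequence of rounds does not depend on the learner's actions. Applying the learner's guarantee to each realization, its expected average loss is at most
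\[
\Big(1+\frac\Delta2\Big)\Big(\frac k{k+1}-\Delta\Big)+\frac\Delta4\;\le\;\frac k{k+1}-\frac\Delta4 .
\]

\paragraph{Concluding.} Run the learner $R=\lceil64/\Delta^2\rceil$ times, with fresh samples and fresh randomness each time. Answer ``planted'' if the overall average loss is below $\frac k{k+1}-\frac\Delta8$. In the null case, and in the planted case given $x$, the average losses of the runs are independent and lie in $[0,1]$. By Hoeffding's inequality, in each case the answer is wrong with probability at most $e^{-2R(\Delta/8)^2}\le e^{-2}$. The advantage is thus at least $1-2e^{-2}>1/2$. The test runs in polynomial time and uses $RT\le n^s$ samples for large $n$, which contradicts Assumption~\ref{as:lpn}.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:full}}\label{app:full}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
We first find a polynomial $P$ of degree at most $d$ with $P(0)=1$ and $|P(i)|\le\delta$ for $i=1,\dots,m-1$. If $d=m-1$, take $P(x)=\prod_{i=1}^{m-1}(1-x/i)$. Otherwise let $C_d$ be the Chebyshev polynomial of the first kind of degree $d$, and take
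\[
P(x)=C_d\Big(\frac{m+1-2x}{m-1}\Big)\Big/C_d\Big(\frac{m+1}{m-1}\Big).
\]
For $x\in[1,m]$ the argument of the numerator lies in $[-1,1]$, so the numerator has absolute value at most $1$. For $y\ge1$ we have $C_d(y)\ge\frac12(y+\sqrt{y^2-1})^d$. The denominator is therefore at least
\[
\frac12\Big(\frac{\sqrt m+1}{\sqrt m-1}\Big)^d\ge\frac12e^{2d/\sqrt m}\ge\frac1\delta .
\]

By Newton's formula, $P(x)=\sum_{s=0}^db_s\binom xs$, where $b_s=\sum_{i=0}^s(-1)^{s-i}\binom siP(i)$. Since $d\le m-1$, all the values $P(i)$ used here lie in $[-1,1]$, and so $|b_s|\le2^s$.

Define the coordinate $(j,S)$ of $w^\sigma$ to be $b_{|S|}$ if $\sigma$ ranks every element of $S$ before $j$, and $0$ otherwise. There are at most $N^{d+1}$ coordinates, so $\|w^\sigma\|_2^2\le4^dN^{d+1}$. If exactly $i$ elements of $H$ are ranked before $j$, then $\ip{w^\sigma}{\phi(j,H)}=\sum_{s=0}^d b_s\binom is=P(i)$. This equals $1$ when $\sigma(H)=j$. Otherwise $1\le i\le m-1$, and it lies in $[-\delta,\delta]$.
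\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with $m=\min\{K,\lceil4z/\epsilon\rceil\}$, $\kappa=\epsilon/4$ and $\gamma=\epsilon/20$. Its hypothesis holds, because either $m=K$ or $z\le\kappa m$. We have $1-\kappa-5\gamma=1-\epsilon/2\ge1/(1+\epsilon)$, which gives the ratio. By~\eqref{eq:params}, $d=O(\sqrt m\log(m/\epsilon))$. Since $2\le m\le N$, the additive term $(1+\epsilon)\gamma^{-2}m^3(4m)^dN^{d+1}$ is $N^{O(\sqrt m\log(m/\epsilon))}$.

In each round the algorithm evaluates the predictor on at most $K(1+1/\delta)$ sets. Each evaluation computes at most $m$ inner products with at most $m^d$ terms each. The update changes at most $m^{d+2}$ coordinates of $w_t$. This gives the stated running time.

For the last claim, take $m=z+1$, $\kappa=z/(z+1)$ and $\gamma=\epsilon/(5(z+1)(z+1+\epsilon))$. Then $1-\kappa-5\gamma=1/(z+1+\epsilon)$. Since $d\le z$, the additive term is $O_{z,\epsilon}(N^{z+1})$.
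\end{proof}

\section{Omitted Proofs from Section~\ref{sec:bandit}}\label{app:bandit}

\begin{proof}[Proof of Lemma~\ref{lem:surrogate}]
We suppress the round index on $q_H$, $c^H$, $c_j$, $u_j$, $\pi_j$ and $H_j$.

Fix a set $H$. Every cost $c^H(j)$ is at least $-1$, and $\eta\le1$. Since $e^{-x}\le1-x+x^2$ for $x\ge-1$, the normalizing factor of $q_H$ in each round satisfies
\[
\ln\sum_{j\in H}q_H(j)e^{-\eta c^H(j)}\le-\eta\ip{q_H}{c^H}+\eta^2\sum_{j\in H}q_H(j)\,c^H(j)^2 .
\]
Summed over all rounds, the left side equals $\ln\big(\frac1{|H|}\sum_{j\in H}e^{-\eta\sum_tc^H(j)}\big)$. This is at least $-\ln m-\eta\sum_tc^H(\sigma(H))$. Hence
\[
\sum_t\big(\ip{q_H}{c^H}-c^H(\sigma(H))\big)\le\frac{\ln m}\eta+\eta\sum_t\sum_{j\in H}q_H(j)\,c^H(j)^2 .
\]

Now sum this inequality over all sets $H$, of which there are at most $N^m$. In each round, action $j\in A_t$ contributes only to the set $H_j$, where its probability is $u_j$. We obtain
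\begin{equation}\label{eq:hedge}
\sum_t\sum_{j\in A_t}c_j\big(u_j-\one[\sigma(H_j)=j]\big)\le\frac{N^m\ln m}\eta+\eta\sum_t\sum_{j\in A_t}u_jc_j^2 .
\end{equation}

Let $\E_t$ denote expectation over $a_t$, conditioned on the previous rounds and on $A_t$ and $\ell_t$. The witnesses and scores are fixed under this conditioning, and $\E_t[c_j]=-r_t(j)$. By~\eqref{eq:comparator}, the conditional expectation of the round-$t$ term on the left of~\eqref{eq:hedge} is
\[
\sum_{j\in A_t}r_t(j)\big(\one[\sigma(H_j)=j]-u_j\big)\;\ge\;S_t-\ell_t(\sigma(A_t)).
\]
For the right side, $\E_t[c_j^2]\le1/\pi_j+1$ and $\pi_j\ge\gamma u_j/K$. Therefore
\[
\sum_{j\in A_t}u_j\,\E_t[c_j^2]\le K\Big(\frac K\gamma+1\Big)\le\frac{2K^2}\gamma .
\]
Taking expectations in~\eqref{eq:hedge} completes the proof.
\end{proof}

\end{document}
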